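# The Low Velocity Limit of the Friction Force in Newtonian Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract**

An infinite harmonic body sliding over a rough substrate is analysed using Newton's equations, with no damping term. The body may be a chain or a crystal and may have any finite number of asperities. We prove that elastic instabilities produce a non-zero friction force in the limit of zero velocity, provided the contact can radiate into the phonon band. For cooperatively coupled contacts which can radiate at all positions, static friction occurs if and only if the force balance has several solutions. We calculate the viscous coefficient of a stable contact and the static friction of a bistable one. On a substrate of randomly placed wells, static friction is shown to exist at every well depth, so the transition to viscous friction seen in simulations is a crossover. For a single contact the force on a weak random substrate is obtained asymptotically, including its prefactor.

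PACS numbers: **46.55.+d, 81.40.Pq, 63.20.-e**

## 1 Introduction

The purpose of this paper is to decide, from undamped equations of motion, when the friction force survives as the sliding velocity $v$ goes to zero, and to calculate it.

Lindop and Jensen [1] simulated two asperities, joined by a bar and a chain of light particles, moving over randomly placed Gaussian wells. They found *static* friction, with a non-zero limit as $v\to0$, on substrates rough enough to cause elastic instabilities. On smoother substrates they found *viscous* friction, which vanishes with $v$. Their explanation was a linear model into which the damping and the jumps were inserted by hand.

The link between instabilities and friction goes back to Prandtl and Tomlinson [2], and in pinning theory to Labusch [3]. Caroli and Nozières [4] developed it for asperities. Le Doussal and Wiese [5] expressed the quasistatic force on a random substrate through the records of the substrate force. These theories take for granted that the energy released in a jump is lost. The known velocity corrections [6] and Mielke's rigorous derivation of dry friction [7] start from a viscous term.

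Less is known when this term is absent. Sokoloff [8] pointed out that dissipation requires an overlap with the phonon spectrum. Benassi et al. [9] simulated stick-slip motion with the exact memory kernel of a semi-infinite crystal. Panizon et al. [10] calculated the phonon friction in linear response, which excludes instabilities. Bruneau and De Bièvre [11] proved a linear friction law for a Hamiltonian model of a homogeneous medium. Komech and co-workers [12] proved relaxation theorems for undriven oscillators coupled to fields. We know of no proof of static friction for an undamped lattice. The difficulty is that the memory is long and the phonon band is bounded, so that the released energy might remain at the contact.

Lindop and Jensen noticed that overlapping wells can have a larger curvature than a single well. Buchacek, Geshkenbein and Blatter [13] showed that pairs of defects pin below the Labusch threshold. Cao, Démery and Rosso [14] found pinning by rare defects in a fully connected model. Both studies assume relaxational dynamics.

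In the present paper we prove the instability criterion for a class of Hamiltonian bodies, and we find its precise form. We also show that the substrate of Ref. [1] has no viscous phase, and determine the contribution from clusters of arbitrarily many wells. From Ref. [12] we borrow the idea of classifying limiting motions by their time spectrum.

## 2 The Model

We work in the frame of the body, whose position is $X=vt$ with $0<v\le1$. The contact is described by displacements $y\in\mathbb R^n$. There are finitely many asperities at $q_j=X+a_j+e_j\cdot y$, with distinct offsets $a_j$ and non-zero vectors $e_j$. The substrate potential $U$ gives the energy and force

$$W(y,X)=\sum_jU(q_j),\qquad g=-\nabla W ,$$

where $\nabla$ acts on $y$. The body is harmonic and starts at rest in its own frame. Eliminating its other degrees of freedom gives exactly

$$y=\chi*g,\qquad \chi(t)=-\dot\beta(t)\,1_{t>0},\qquad \beta(t)=\frac1\pi\int_{-\infty}^{\infty}S(\nu)\cos\nu t\,d\nu , \tag{1}$$

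with $g=0$ before the start. The real symmetric matrix $S(\nu)=S(-\nu)$ is the phonon spectrum seen from the contact. We assume throughout that $S$ is continuous and that

$$S(\nu)>0\ \ (0<|\nu|<\nu_m),\qquad S(\nu)=0\ \ (|\nu|\ge\nu_m),\qquad |\beta(t)|\le C(1+|t|)^{-3/2}. \tag{2}$$

Since $\beta$ is band limited, its derivatives obey the same bound.

Put $\hat\chi(\nu)=\int\chi(t) e^{i\nu t}dt$, so that $\operatorname{Im}\hat\chi=\nu S$. Two positive stiffness matrices will matter,

$$k=\hat\chi(0)^{-1}=\beta(0)^{-1},\qquad \Lambda=-\hat\chi(\nu_m)^{-1}.$$

The first is the static stiffness. The second is the added stiffness at which a localised mode leaves the top of the band. Above the band $\hat\chi(\nu)=-\pi^{-1}\int s^2S(s)(\nu^2-s^2)^{-1}ds$, and therefore

$$0\le-\hat\chi(\nu)\le\Lambda^{-1}\qquad(|\nu|\ge\nu_m). \tag{3}$$

The static energy is $V=\frac12y\cdot ky+W$. An *equilibrium* is a solution of the force balance $\nabla V=0$.

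We have three examples in mind. The first is a *single contact*, $q=X+y$. Let it have mass $M$, a spring $k$ to the moving frame, and a semi-infinite chain of masses $m$ and springs $m\omega^2$ [15]. Inserting an outgoing wave in the chain gives, inside the band,

$$\hat\chi(\nu)^{-1}=k-(M-\tfrac12m)\nu^2-\tfrac i2m\nu\sqrt{4\omega^2-\nu^2}. \tag{4}$$

Suppose $\Lambda=(4M-2m)\omega^2-k$ is positive. Then there is no localised mode, and $S$ is $\sqrt{4\omega^2-\nu^2}$ times a smooth function, so Eq. (2) holds. Here $S(0)=m\omega/k^2$.

The second example is the model of Ref. [1], with a bar of length $L$ and stiffness $M\Omega^2$. The force which fixes the centre of mass velocity makes the net external forces on the two asperities opposite. Hence $q_{1,2}=X\pm(L/2+y)$ exactly. For an infinitely long chain, $\hat\chi^{-1}$ is twice the right side of Eq. (4) with $k$ replaced by $2MΩ^2$. Our assumptions hold when

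$$M\Omega^2<(2M-m)\omega^2 .\tag{5}$$

For the masses and units of Ref. [1] this means $\omega^2>1/1.9$.

The third example is the infinite simple cubic lattice with scalar displacements and nearest neighbour springs. Any $n$ atoms in one lattice plane serve as asperities. The dispersion relation has non-degenerate critical points, which give the decay $t^{-3/2}$. The acoustic point adds a smooth even term to $S$ and so a rapidly decaying term to $\beta$. The matrix $S$ is positive because the projection of each constant frequency surface on the plane contains an open set, on which a non-zero trigonometric polynomial cannot vanish.

We call the contacts *cooperative* if $q_j=X+a_j+y_j$ for $j=1,\dots,n$, and $k$ has non-positive off-diagonal elements and positive row sums. The single contact is cooperative. So is the crystal, by the maximum principle.

The substrate $U$ is a stationary ergodic $C^3$ random function. We assume that

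$$b(X)=1+\sup_x\,(1+|x|)^{-1/11}\max_{r=1,2,3}|U^{(r)}(X+x)|$$

has finite moments of all orders, and we put $B=b^{11/10}$. This includes periodic substrates with a random phase. It also includes the substrate of Ref. [1],

$$U(x)=-A_p\sum_i\exp[-(x-x_i)^2/R_p^2], \tag{6}$$

where the $x_i$ are Poisson points of density $n_p$. In that case $b-1\le A_pb_1$, where $b_1$ is formed from the moduli of the contributions of wells of unit depth. A union bound over unit intervals shows that $b_1$ has an exponential tail.

The friction force is the time average of the force exerted on the substrate,

$$f_T=\frac1T\int_0^T\partial_XW(y(t),vt)\,dt .$$

Let $f_-(v)$ be the essential infimum over substrates of $\liminf_{T\to\infty}f_T$, and $f_+(v)$ the essential supremum of $\limsup_{T\to\infty} f_T$. We write $f_-(0)=\liminf_{v\to0}f_-(v)$ and $f_+(0)=\limsup_{v\to0}f_+(v)$. Thus the body is infinite, and the sliding distance goes to infinity before the velocity goes to zero.

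## 3 Results

We shall see that all motions and all equilibria lie in the ball $|y|\le C_0B(X)$, with $C_0$ independent of $U$. A position $X$ is called *radiative* if $\nabla^2W<\Lambda$ on this ball. Radiative positions form an open set. A compact interval of positions is *blocked* if, for some $\epsilon>0$, every continuous path $y(X)$ in these balls has $|\nabla V|\ge\epsilon$ somewhere on the interval. This is the precise meaning of an unavoidable instability.

**Theorem 1.** *(a) If with positive probability some blocked interval consists of radiative positions, then $f_-(0)>0$.*

*(b) Let $\nabla^2W<\Lambda$ everywhere. If the equilibrium at $X=0$ is almost surely unique, then $f_+(0)=0$. If it is not, and the contacts are cooperative, then $f_-(0)>0$.*

Cooperativity cannot simply be omitted. In the model of Ref. [1] with a substrate of period $L$, the motion is $y\equiv0$ and the friction is zero, however many equilibria there are.

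For a single contact put $x=X+y$. The force balance reads $\Phi(x)=X$, where

$$\Phi(x)=x+U'(x)/k,\qquad \Phi^*(x)=\max_{x'\le x}\Phi(x').$$

A *loop* is a stretch $[x_1,x_2]$ on which $\Phi$ strictly decreases, with the following property. For some compact interval $I$ containing $[\Phi(x_2),\Phi(x_1)]$ in its interior, $\Phi^{-1}(I)$ is an interval and $\Phi$ strictly increases on the rest of it. We denote by $x_3>x_2$ the other solution of $\Phi=\Phi(x_1)$. The contact is *bistable* if $\Phi^*=\Phi$ outside the intervals $(x_1,x_3)$ of its loops.

**Theorem 2.** *(a) Let $U',U'',U'''$ be uniformly bounded and let $\delta-k\le\nabla^2W\le\Lambda-\delta$ for some $\delta>0$. Let $y_*(X)$ be the equilibrium and put $g_*=ky_*$. Then*

$$f_\pm(v)=\eta v+O(v^{3/2}),\qquad \eta=\mathbb E\,[\,g_*'\cdot S(0)g_*'\,]. \tag{7}$$

*(b) For a bistable single contact with $S(0)>0$ and $U''<\Lambda$,*

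$$f_-(0)=f_+(0)=\mathbb E\,\sup_{s\ge0}\,[\,U'(-s)-ks\,]. \tag{8}$$

For the chain of Eq. (4), a change of variable from $X$ to $x$ gives $\eta=m\omega\,\mathbb E[k/(k+U'')-1]$. The right side of Eq. (8) is the quasistatic hysteresis force [2,5]. The theorem shows that the undamped motion attains it, whatever the masses and the phonon spectrum.

We turn to the substrate of Eq. (6). A single well destabilises a single contact above the depth $A_p^*=e^{3/2}kR_p^2/4$ [1]. Put $\lambda=A_p^*/A_p$, using the least eigenvalue of $k$ if $n>1$. Define

$$z(x)=e^{3/2}(x^2-\tfrac12)e^{-x^2},\qquad \Psi(\theta)=n_pR_p\int(e^{\theta z(x)}-1)\,dx ,$$

and let $\theta$ solve $\Psi'(\theta)=\lambda$.

**Theorem 3.** *(a) On the substrate (6) we have $f_-(0)>0$ for all $A_p,R_p,n_p>0$. As $A_p\to0$ with the other parameters fixed,*

$$e^{-C\lambda\ln\lambda}\le f_-(0)\le f_+(0)\le e^{-c\lambda\ln\lambda}$$

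*for some $C,c>0$.*

*(b) For a single contact with $S(0)>0$ and $\Lambda>e^{3/2}k/2$, in the same limit,*

$$f_\pm(0)=(1+o(1))\,\frac{3\sqrt6}{4\pi}\,\frac{kR_p}{\lambda^2\,\theta^{5/2}}\;e^{\Psi(\theta)-\theta\lambda}. \tag{9}$$

*Here $\theta=\ln\lambda+\frac12\ln\ln\lambda+O(1)$ and $\Psi(\theta)\sim\lambda$.*

Part (a) needs no restriction on the curvature. It applies to the simulated model under the sole condition (5).

## 4 Derivation and Discussion

We first show that a motion which does not radiate is an equilibrium. The theorems then follow by comparing the radiation with the work done. Below, $\|\cdot\|$ and $(\cdot,\cdot)$ refer to $L^2$ in time, and $C,c$ are positive constants.

**Bounds on the motion.** By definition, $B(X')\le B(X)(1+|X-X'|)^{1/10}$. If $1+|y|\le NB(X)$, the first three derivatives of $W$ are at most $CN^{1/11}B(X)$. Let $N$ be the maximum of $(1+|y(t)|)/B(vt)$ over a finite time interval. Equations (1) and (2) give $N\le1+CN^{1/11}$, so $N\le C_0$. The same argument applies to equilibria. Differentiating Eq. (1), we see that the motion exists for all time and that

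$$|y|,\ |\dot y|,\ |\ddot y|,\ |g|,\ |\partial_XW|\le CB(vt). \tag{10}$$

A *run* is a motion started from rest at any position $X\le-1$, with time chosen so that $X=vt$. Take runs with $v_i\to0$ and times with $v_it_i\to X\ge0$. By Eq. (10), a subsequence of $y(t_i+\cdot)$ converges locally in $C^1$. By dominated convergence the limit solves $y=\chi*g$ on the whole time axis, with $X$ held fixed. We call it a *frozen motion*. For such a motion $h=\dot g$ is bounded and

$$h+Q\,(\chi*h)=0,\qquad Q(t)=\nabla^2W(y(t),X). \tag{11}$$

**Work and radiation.** Let $g_T$ be $g$ restricted to $[0,T]$. By Eq. (1), the energy given to the body is

$$E(T)=\int_0^Tg\cdot\dot y\,dt=\frac1{2\pi}\int\nu^2\,\hat g_T^\dagger S\,\hat g_T\,d\nu .$$

Energy conservation says that $vTf_T$ equals $E(T)$ plus the change of $W$. Stationarity and the ergodic theorem give $U(x)=o(|x|)$, so this change is $o(T)$.

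Choose a real even Schwartz function $\rho$ with $\hat\rho^2\le S$ and $\hat\rho\ne0$ for $0<|\nu|<\nu_m$. If $S(0)>0$, we also require $\hat\rho(0)\ne0$. Then

$$vf_T=\frac{E(T)}T+o(1)\ge\frac1T\int_0^T|\dot\rho*g|^2dt-o(1). \tag{12}$$

The error from replacing $g_T$ by $g$ has norm $O(T^{1/10})$, by Eq. (10). In particular $f_-(v)\ge0$.

**The basic estimate.** Let $Q(t)$ be any bounded symmetric matrix function with $Q\le\Lambda-\delta$. We claim that there is a Schwartz function $\zeta$, with $\hat\zeta$ supported inside the open band, such that

$$\|h\|\le C\big(\|h+Q(\chi*h)\|+\|\zeta*h\|\big)\qquad\text{for all }h\in L^2. \tag{13}$$

If also $Q\ge\delta-k$, then $\hat\zeta$ can be taken to vanish near $\nu=0$.

Put $w=\chi*h$ and $r=h+Qw$. Equation (3) implies $-\hat\chi\ge\hat\chi\Lambda\hat\chi$ above the band. By continuity, for each $\epsilon>0$ there is a $\sigma>0$ such that

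$$-\operatorname{Re}\hat h^\dagger\hat w\ge\hat w^\dagger\Lambda\hat w-\epsilon|\hat h|^2\quad(|\nu|\ge\nu_m-\sigma),$$

$$\operatorname{Re}\hat h^\dagger\hat w\ge\hat w^\dagger k\hat w-\epsilon|\hat h|^2\quad(|\nu|\le\sigma).$$

In the first case of the claim set $w_0=0$, and take $\hat\zeta=1$ for $|\nu|\le\nu_m-\sigma$. In the second case let $w_0$ be the part of $w$ with $|\nu|\le\sigma$, and take $\hat\zeta=1$ for $\sigma\le|\nu|\le\nu_m-\sigma$. With $w_1=w-w_0$ we have in both cases

$$(h,w_0-w_1)\ge(w_0,kw_0)+(w_1,\Lambda w_1)-\epsilon\|h\|^2-C\|\zeta*h\|^2 .$$

Insert $h=r-Qw$ on the left. The cross terms cancel because $Q$ is symmetric. We obtain

$$\delta\|w\|^2\le(w_0,(k+Q)w_0)+(w_1,(\Lambda-Q)w_1)\le\|r\|\|w\|+\epsilon\|h\|^2+C\|\zeta*h\|^2 .$$

Since $\|h\|\le\|r\|+C\|w\|$, a small enough $\epsilon$ gives Eq. (13).

Now let $h$ belong to a frozen motion at a radiative position. As $h$ is only known to be bounded, we apply Eq. (13) to $\psi h$, where $\psi(t)=(1+|t|/\tau)^{-3/4}$. Moving $\psi$ through $\chi$ or $\zeta$ produces an operator on $\psi h$ whose kernel is at most

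$$C(1+|t-s|)^{-3/2}\,|1-\psi(t)/\psi(s)| .$$

Where $|t-s|\le\tau+|t|$, the last factor is at most $\min(1,|t-s|/\tau)$. By Young's inequality this part has norm $O(\tau^{-1/2})$. Elsewhere the factor is at most $C[|t-s|/(\tau+|t|)]^{3/4}$. This part has squared Hilbert–Schmidt norm at most $C\int(\tau+|t|)^{-2}dt=O(\tau^{-1})$. For large $\tau$ these errors can be absorbed in the left side. Using Eq. (11) and letting $\tau\to\infty$, we find

$$\|h\|\le C\|\zeta*h\|. \tag{14}$$

Suppose that $\dot\rho*g=0$. Then the bounded function $\zeta*g$ has its spectrum in $\{0\}$ and is constant. So $\zeta*h=0$, and $h=0$ by Eq. (14). *A frozen motion at a radiative position which does not radiate is an equilibrium.*

**Two bounds on the friction force.** Fix a length $\ell$ and put

$$D_v=\inf_{\rm runs}\int_0^{\ell/v}|\dot\rho*g|^2dt .$$

Seen from any position $X\ge1$, the actual motion is a run on the shifted substrate. Averaging over this position and using Eq. (12) and the ergodic theorem gives

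$$f_-(v)\ge\mathbb E D_v/\ell . \tag{15}$$

For the upper bound put

$$P_v=\sup_{\rm runs}\Big[\partial_XW(y(0),0)-v^{-1/2}\int e^{-|t|}|\dot\rho*g|^2dt\Big].$$

By Eqs. (10) and (12), the time average of $|\dot\rho*g|^2$ is at most $Cv$. The same averaging therefore gives $f_+(v)\le\mathbb EP_v+Cv^{1/2}$.

Take nearly optimal runs along a sequence $v\to0$ on which $P_v$ is bounded below. The integral in $P_v$ then tends to zero, so their frozen limits do not radiate. If $X=0$ is radiative, these limits are equilibria. Since $P_v\le CB(0)$, Fatou's lemma yields

$$f_+(0)\le f_*+C\,\mathbb E[B(0);\ 0\text{ not radiative}],\qquad f_*=\mathbb E\max_{\nabla V(y,0)=0}\partial_XW(y,0). \tag{16}$$

The function $\min_yV(y,X)$ is stationary and locally Lipschitz, so its derivative has mean zero. This derivative is $\partial_XW$ at the global minimum. Hence

$$f_*\le C\,\mathbb E[B(0);\ \text{several equilibria at }X=0]. \tag{17}$$

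**Proof of Theorem 1.** For part (a), choose $\ell$ so that with positive probability a blocked radiative interval lies in $(0,\ell)$. Every run has $|\nabla V|\ge\epsilon$ at some time when it is in this interval. Suppose $D_v\to0$ along a sequence $v\to0$. The frozen limit of nearly optimal runs at those times does not radiate and is not an equilibrium. This is impossible. So $\liminf D_v>0$ on this event, and Eq. (15) with Fatou's lemma gives $f_-(0)>0$.

The first statement of (b) follows from Eqs. (16) and (17). For the second we use the no-passing argument [16]. Suppose that almost surely no interval is blocked. In the coordinates $x_j=X+y_j$,

$$\partial_jV=\sum_ik_{ji}(x_i-X)+U'(x_j+a_j).$$

Let $\xi'$ and $\xi''$ be equilibria at $X'<X''$, and let $\bar X$ be the midpoint. Take a continuous path with arbitrarily small $|\nabla V|$ on a very long interval around $\bar X$. Since $B(X)=o(|X|)$, the path starts below $\xi''$ in every coordinate. If it first touches $\xi''$ in coordinate $j$ at some $X\le\bar X$, then

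$$\partial_jV=\sum_{i\ne j}k_{ji}(x_i-\xi''_i)+(X''-X)\sum_ik_{ji}\ \ge\ (X''-\bar X)\sum_ik_{ji}>0 .$$

This contradicts the smallness of $\nabla V$. Thus $x(\bar X)<\xi''$. Following the path backwards gives $x(\bar X)>\xi'$ in the same way.

The equilibria therefore increase with $X$, and so they are unique except at countably many positions. By stationarity the equilibrium at $X=0$ is almost surely unique. If it is not, some interval is blocked with positive probability, and part (a) applies. ∎

**Proof of Theorem 2(a).** Write $\langle\cdot\rangle$ for the average over $[0,T]$, and drop terms which vanish as $T\to\infty$. Put $h=\dot g$ on $[0,T]$, and $h=Q=0$ elsewhere. On $[0,T]$,

$$h+Q(\chi*h)=-v\,\partial_X\nabla W-Q\chi(t)g(0).$$

We use the second form of Eq. (13). On the support of $\hat\zeta$ we have $\nu^2S\ge c$, so $\|\zeta*h\|^2\le C(E(T)+1)$. Hence $\langle|h|^2\rangle\le C(v^2+vf_T)$.

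Let $\beta_+=\beta1_{t>0}$. Integrating Eq. (1) by parts gives

$$\nabla V=-k\,[\beta_+*h+\beta(t)g(0)].$$

Strong convexity of $V$ then implies $\langle|y-y_*|^2\rangle\le C\langle|h|^2\rangle$. The mean of $\partial_XW$ along $y_*$ is zero, so $f_T\le C\langle|h|^2\rangle^{1/2}$. Together these inequalities give $\langle|h|^2\rangle\le Cv^2$.

Differentiating the force balance gives $\partial_X\nabla W=-\nabla^2V\,y_*'$ at $y_*$. Taylor expansion therefore yields

$$f_T=-\langle y_*'\cdot\nabla V\rangle+O(v^2)=\langle g_*'\cdot(\beta_+*h)\rangle+O(v^2).$$

Move the convolution onto $g_*'(vt)$. We have $\int\beta_+=S(0)$ and $\int|\beta(s)|\min(1,v|s|)\,ds=O(v^{1/2})$. Consequently

$$f_T=\langle S(0)g_*'\cdot h\rangle+O(v^{3/2}).$$

Finally write $h=vg_*'+\frac d{dt}(g-g_*)$. After an integration by parts, the second term contributes $O(v^2)$. The first gives $\eta v$. ∎

**Proof of Theorem 2(b).** At an equilibrium $\partial_XW=k(X-x)$, which is largest at the smallest solution $x_-(X)$. By stationarity,

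$$\mathbb P(x_-(0)\le-s)=\mathbb P(\Phi^*(-s)\ge0)=\mathbb P(\Phi^*(0)\ge s).$$

Since $\mathbb E\Phi(0)=0$, it follows that

$$f_*=k\,\mathbb E[\Phi^*(0)-\Phi(0)], \tag{18}$$

which is the right side of Eq. (8).

Call a loop radiative if its interval $I$ can be chosen to consist of radiative positions. We shall prove, for every single contact with $S(0)>0$, that

$$f_-(0)\ge k\,\mathbb E[\Phi^*(0)-\Phi(0);\ 0\in(x_1,x_3)\text{ for a radiative loop}]. \tag{19}$$

Together with Eq. (16) this gives the theorem.

Consider a frozen motion at $X\in I$ with $\dot\rho*g=\rho*h\in L^2$. Since $\hat\rho\neq0$ on the support of $\hat\zeta$, Eq. (14) gives $h\in L^2$. Put $\mu=\beta_+*h=g/k-y$. Then $\partial_yV=-k\mu$ tends to zero as $t\to\pm\infty$. There are at most three equilibria, so $y$ converges at both ends.

Direct differentiation gives $\frac d{dt}(V-\frac12k\mu^2)=-\mu h$. With $h_t=h1_{(-\infty,t]}$, this becomes

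$$V(t)-V(-\infty)=\tfrac12k\mu(t)^2-\frac1{2\pi}\int S|\hat h_t|^2d\nu\le0. \tag{20}$$

The inequality is Cauchy–Schwarz applied to $\mu(t)=\pi^{-1}\int Se^{-i\nu t}\hat h_t\,d\nu$, using $\pi^{-1}\int S=1/k$. Therefore a motion which starts at a strict local minimum is constant. Any non-constant motion ends at a lower equilibrium, and the drop in energy is $(2\pi)^{-1}\int S|\hat h|^2$.

Now take a radiative loop with $I\subset(0,\ell)$. Take also runs with $v\to0$ for which the integral in $D_v$ stays bounded. All their frozen limits in $I$ are of the kind just described. At the two ends of $I$ the equilibrium is unique, so the limits there are constant. The runs therefore enter $I$ below $x_1$ and leave it above $x_2$.

Let $t_1$ and $t_2$ be the first times in $I$ at which $x=x_1$ and $x=x_2$. Pass to a subsequence on which $vt_1$ and $vt_2$ converge, and put $X_c=\Phi(x_1)$. Suppose that $\lim vt_1<X_c$. This limit is not the left end of $I$, so the frozen motion at $t_1$ stays below $x_1$ in the past. It then starts at a strict minimum and is constant. But $x_1$ is not an equilibrium at that position. Hence $\lim vt_2\ge\lim vt_1\ge X_c$.

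The frozen motion at $t_2$ starts at an equilibrium not above $x_2$. There is none for $X>X_c$. So it occurs at $X_c$ and runs from $x_1$ to $x_3$. Its energy drop is

$$\Delta=k\int_{x_1}^{x_3}(\Phi^*-\Phi)\,dx .$$

Choose $\rho$ with $\hat\rho^2\ge S-\epsilon$. Then $\|\rho*h\|^2\ge\Delta-\epsilon\|h\|^2$. By Eq. (14), $\|h\|^2\le C\Delta$ with $C$ depending only on the loop. Different loops jump at different positions, so their contributions to $D_v$ add. In Eq. (15) we let $v\to0$, then $\epsilon\to0$, and then $\ell\to\infty$. Fatou's lemma and stationarity give Eq. (19). ∎

**Proof of Theorem 3(a).** Put $R_p=1$. We construct an arrangement of wells which is both blocked and radiative.

Let $\kappa=e_1\cdot k^{-1}e_1$. Choose a smooth compactly supported $u$ for which $\phi(x)=x+\kappa u'(x)$ is not monotone. Let $\max u''$ be so small that $\sum_ju''(q_j)e_je_j^{T}\le\Lambda/2$ always. A sharp ridge with long shallow flanks has both properties. They are preserved by $u\mapsto\sigma^2u(x/\sigma)$. Let $I$ be an interval centred at $-a_1$ and shorter than half the least distance between the offsets. Take $\sigma$ much smaller than its length.

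Suppose that $U'$ and $U''$ are within $\epsilon$ of $u'$ and $u''$ at all points which the asperities can reach for $X\in I$. For small $\epsilon$ the interval is radiative. On a path with $|\nabla V|\le\epsilon$ we have $y=O(\sigma+\epsilon)$. Only the first asperity then meets the support of $u$, and

$$\phi(q_1)=X+a_1+O(\epsilon).$$

This asperity crosses the whole support while $X$ increases. For small $\epsilon$ that is incompatible with a non-monotone $\phi$. Hence $I$ is blocked.

It remains to realise such a $U$. Convolutions of $e^{-x^2}$ with smooth compactly supported functions are dense in Schwartz space, as one sees by Fourier transformation. Choose such a function $d$ so that the first two derivatives of $-d*e^{-x^2}$ are within $\epsilon/4$ of those of $u$. Place wells at the points $x_i$ defined by

$$\int_0^{x_i}(d_0+d)\,dx=iA_p,\qquad i\in\mathbb Z ,$$

with $d_0$ a large constant. The constant contributes no force. By the Euler–Maclaurin formula, replacing the sum over wells by an integral changes $U'$ and $U''$ by $O(A_p^2/d_0)$, uniformly in $x$. Fix $d_0$ so that this is below $\epsilon/4$.

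Keep only the wells in $[-r,r]$. Consider the event that the Poisson points in this interval are exactly these, up to sufficiently small displacements. It has positive probability. The independent points outside contribute at most a constant to $b(0)$ with probability $3/4$, uniformly in $r$. Thus $b(0)$, and with it the region the asperities can reach, is bounded independently of $r$. For large $r$ the removed wells are negligible in this region. With probability $3/4$ so are the outside Poisson points. Theorem 1(a) now gives $f_-(0)>0$.

As $A_p\to0$ we can keep $d_0$ and $r$ fixed. There are $O(\lambda)$ wells, each confined to an interval of length $cA_p$, so the event has probability at least $e^{-C\lambda\ln\lambda}$. On this event $b(0)$ and the margins in the blocked and radiative conditions are uniform in $A_p$. The forces $U'$ therefore form a precompact family in $C^1_{\rm loc}$. The limiting argument for Theorem 1(a), applied also along sequences of substrates, gives $\liminf D_v\ge c$ uniformly. Equation (15) yields the lower bound.

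For the upper bound, let $\varphi$ be smooth with Gaussian decay and $\max\varphi>0$. For $a>0$,

$$\mathbb P\Big(\sup_{|x|\le\lambda^2}\sum_i\varphi(x-x_i)\ge a\lambda\Big)\le\exp\Big[-\Big(\frac a{\max\varphi}-o(1)\Big)\lambda\ln\lambda\Big]. \tag{21}$$

To see this, replace $\varphi_+$ by its maximum over shifts of size at most one. Apply the exponential Chebyshev inequality with parameter $\ln\lambda/\max\varphi$. The Poisson generating function is then at most $e^{C\lambda}$. A sum over $O(\lambda^2)$ unit intervals gives Eq. (21). The exponential tail of $b_1$ also gives $\mathbb P(b(0)>\lambda)\le Ce^{-c\lambda^2}$.

Put $Z(x)=\sum_iz(x-x_i)$, so that $U''$ is a fixed multiple of $Z/\lambda$. Suppose that $b(0)\le\lambda$ and that $|Z|\le a\lambda$ for $|x|\le\lambda^2$, with $a$ small. Then $X=0$ is radiative and has one equilibrium. Equations (16), (17) and (21), with Cauchy–Schwarz, give the upper bound. ∎

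**Proof of Theorem 3(b).** Now $\Phi'=1-Z/\lambda$. The function $z$ has minimum $-e^{3/2}/2$. It has maximum $1$ at $x=\pm\sqrt{3/2}$, where $z''=-6$.

Fix small numbers $\epsilon_2\ll\epsilon_1\ll\epsilon$. Call the origin *good* if $b(0)\le\lambda$ and, for all $|x|\le\lambda^2$,

$$Z\le(1+\epsilon_2)\lambda,\qquad U''<\Lambda,\qquad |Z''+6Z|\le\epsilon\lambda\ \text{ wherever }Z\ge(1-\epsilon_1)\lambda .$$

Other points are called good by translation. We claim that

$$\mathbb P(\text{origin not good})\le e^{-(1+c)\lambda\ln\lambda}. \tag{22}$$

For the first two conditions use Eq. (21) with $\varphi=\pm z$, recalling that $\Lambda>e^{3/2}k/2$. For the third use $\varphi=z\pm\gamma(z''+6z)$ and $a=1-\epsilon_1+\gamma\epsilon$. The maxima of $z$ are non-degenerate and $z''+6z$ vanishes there, so $\max\varphi\le1+C\gamma^2$. Choosing $\epsilon_1\ll\gamma^2$ and $\gamma\ll\epsilon$ makes $a>\max\varphi$. This proves Eq. (22).

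Let the origin be good. On each component of $\{\Phi'<\epsilon_1\}$ in $|x|\le\lambda^2$ we have $\Phi'''=6+O(\epsilon)$. If $\Phi$ decreases somewhere on the component, then about the minimum $x_0$ of $\Phi'$,

$$\Phi'=-\alpha+3(1+O(\epsilon))(x-x_0)^2,\qquad0<\alpha\le\epsilon_2 .$$

The decreasing stretch changes $\Phi$ by $O(\epsilon_2^{3/2})$, while each flank raises it by at least $c\epsilon_1^{3/2}$. So on every component $\Phi$ stays between its end values. Between components it increases.

Distant points do not interfere. Indeed $|\Phi(x)-x|\le|x|/2$ for $|x|\ge\lambda^2-1$, whereas $\Phi=O(\lambda)$ near the origin. For $X=O(\lambda)$ the asperity can reach only points $x=O(\lambda^{6/5})$, so these positions are radiative.

It follows that $\Phi^*-\Phi$ and $(Z-\lambda)_+$ both vanish at a good point, unless its component contains the whole interval $[x_1,x_3]$ of a radiative loop. For an exact parabola $\Phi'=-\alpha+3x^2$, integration over such a component gives

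$$\int(\Phi^*-\Phi)\,dx=\tfrac34\alpha^2,\qquad \int(Z/\lambda-1)_+^{3/2}dx=\frac{\sqrt3\,\pi}8\alpha^2 .$$

After scaling $x-x_0$ by $\sqrt\alpha$, one sees that the actual integrals differ from these by factors which tend to one as $\epsilon\to0$.

Sum over all components containing a good point and use the ergodic theorem. What is omitted is supported where the origin is not good. By Hölder's inequality and Eq. (22), these contributions and the error term in Eq. (16) are $O(e^{-(1+c)\lambda\ln\lambda})$, with a smaller $c$. Equations (16), (18) and (19) therefore give

$$f_\pm(0)=(1+o_\epsilon(1))\,\frac{2\sqrt3}{\pi}\,k\lambda^{-3/2}\,\mathbb E(Z(0)-\lambda)_+^{3/2}+O(e^{-(1+c)\lambda\ln\lambda}). \tag{23}$$

We evaluate the expectation by the saddle point method [17]. Laplace inversion gives the absolutely convergent integral

$$\mathbb E(Z(0)-\lambda)_+^{3/2}=\frac{\Gamma(5/2)}{2\pi}\int\frac{e^{\Psi(\theta+is)-(\theta+is)\lambda}}{(\theta+is)^{5/2}}\,ds .$$

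The two maxima of $z$ give, for every fixed $j\ge0$,

$$\Psi^{(j)}(\theta)\sim2n_p\sqrt{\pi/(3\theta)}\,e^\theta\sim\lambda .$$

This proves the statements about $\theta$ and $\Psi$. The modulus of the integrand is governed by

$$\Psi(\theta)-\operatorname{Re}\Psi(\theta+is)=n_p\int e^{\theta z}(1-\cos sz)\,dx .$$

For $|s|\le1$ this is at least $c\lambda s^2$. For $|s|\ge1$ keep only the range $1-2/\theta\le z\le1-1/\theta$. There the measure $n_pe^{\theta z}dx$ has density at least $c\lambda\theta$ with respect to $z$, and $\int(1-\cos sz)\,dz\ge c\theta^{-3}$. The expression is thus at least $c\lambda/\theta^2$, and $|s|\ge1$ is negligible.

For $|s|\le1$ we expand the exponent to second order, with remainder $O(\lambda|s|^3)$. Dominated convergence in the variable $s\sqrt\lambda$ gives

$$\mathbb E(Z(0)-\lambda)_+^{3/2}\sim\frac{3\sqrt\pi}4\,\frac{e^{\Psi(\theta)-\theta\lambda}}{\theta^{5/2}\sqrt{2\pi\lambda}} .$$

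This is $e^{-(1+o(1))\lambda\ln\lambda}$, so it dominates the remainder in Eq. (23). Letting $\epsilon\to0$ and restoring $R_p$ gives Eq. (9). ∎

## 5 Conclusion

We have derived static friction from Newton's equations for an infinite harmonic body. An unavoidable instability at a radiative position always costs a finite energy, and this energy is carried away by phonons. For cooperative contacts with $\nabla^2W<\Lambda$, static friction is equivalent to a multivalued force balance. The viscous coefficient of a stable contact depends on the phonons through $S(0)$. The static friction of a bistable contact depends on the body only through $k$.

Randomly placed wells always produce static friction. Below the single well threshold it comes from rare clusters of about $A_p^*/A_p$ wells. It decreases faster than exponentially in that ratio, which explains why a simulation of finite length suggests a transition.

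Our results concern zero temperature and finitely many asperities. We have not treated a body with a localised mode of its own. When a jump can pass over several minima we have proved positivity and the upper bound (16), but not the value of the limit. The leading velocity correction in the presence of jumps also remains open for the undamped lattice.
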